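\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,mathpazo,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\adv}{\mathsf{advance}}
\newcommand{\In}{\mathsf{In}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Twin-width and rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y, Pilipczuk, Przybyszewski, and Toru\'nczyk [ICALP 2022] proved three theorems about a fixed first-order formula $\phi$ on $n$-vertex graphs of bounded twin-width. In the first two, a contraction sequence is part of the input.
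\begin{itemize}
\item After $\Oh(n)$ preprocessing, $\phi$ can be evaluated on any tuple in time $\Oh(\log\log n)$.
\item After $\Oh(n)$ preprocessing, the tuples satisfying $\phi$ can be listed with constant delay.
\item If $\phi$ has $\ell$ parameter variables, it defines $\Oh(|A|^\ell)$ relations on a nonempty vertex set $A$.
\end{itemize}
We give short, self-contained proofs of all three. Every variable gets its own domain, and we shrink the domains along the contraction sequence so that each has boundedly many vertices in each part. This produces $\Oh(n)$ rules for rewriting tuples of vertices, which are handled with elementary data structures.
\end{abstract}

\section{Introduction}

Twin-width was defined by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1}. A graph has twin-width at most $d$ if its vertices can be merged into one part, two parts at a time, so that each part is always complete or anti-complete to all but at most $d$ of the others. Given such a \emph{contraction sequence}, a fixed first-order sentence can be decided in linear time~\cite{tww1}.

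Gajarsk\'y, Pilipczuk, Przybyszewski, and Toru\'nczyk~\cite{types} extended this to formulas with free variables. Their main results are the three theorems below. Subscripts of $\Oh$ list the parameters on which the hidden constant depends.

\begin{theorem}[\cite{types}]\label{thm:qa}
Let $\phi(\tup x)$ be a first-order formula, and let an $n$-vertex graph $G$ be given by a contraction sequence of width $d$. After $\Oh_{d,\phi}(n)$ preprocessing, one can test in time $\Oh_{d,\phi}(\log\log n)$ whether a given tuple $\tup w\in V(G)^{\tup x}$ satisfies $\phi$. For fixed $\varepsilon>0$, preprocessing time $\Oh_{d,\phi,\varepsilon}(n^{1+\varepsilon})$ allows query time $\Oh_{d,\phi}(1/\varepsilon)$.
\end{theorem}

\begin{theorem}[\cite{types}]\label{thm:enum}
On the same input, the tuples satisfying $\phi$ can be listed without repetition with delay $\Oh_{d,\phi}(1)$, after $\Oh_{d,\phi}(n)$ preprocessing.
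\end{theorem}

For a formula $\phi(\tup x,\tup y)$ and $A\subseteq V(G)$, put
\[
S^\phi(A)\coloneqq\bigl\{\,\{\tup a\in A^{\tup x} : G\models\phi(\tup a,\tup b)\}\ :\ \tup b\in V(G)^{\tup y}\,\bigr\}.
\]

\begin{theorem}[\cite{types}]\label{thm:vc}
If $G$ has twin-width at most $d$ and $A\subseteq V(G)$ is nonempty, then every first-order formula $\phi(\tup x,\tup y)$ satisfies $|S^\phi(A)|\le\Oh_{d,\phi}(|A|^{|\tup y|})$.
\end{theorem}

The proofs in~\cite{types} rest on a calculus of \emph{local types}, with effective operations that lower the rank of a type, join two types, and carry a type through a contraction. The algorithms also use Chan's point location structure~\cite{chan} and two data structures for trees labelled by functions~\cite{psstv}. Theorem~\ref{thm:vc} is proved by a double induction on the variables, along a contraction sequence modified to separate $A$ from its complement.

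\paragraph*{Our contribution.}
We prove the three theorems from the definitions, with no external result. The main simplification is that we carry vertices, rather than types, from one partition to the next. Each variable of $\phi$ has its own domain, with boundedly many vertices in each part. A contraction may double this number in one part, and we restore the bound by deleting redundant vertices of that part. Redundancy is detected by a local \emph{signature}, which is computed by brute force and then discarded. Thus we never combine two signatures, and never compare signatures taken at different times.

Deleting a vertex from the domain of the free variables leaves a few rules that rewrite tuples containing it into tuples avoiding it, without changing the value of $\phi$. The theorems then follow in this way.
\begin{itemize}
\item A query is answered by following the rules. Shortcuts come from ancestor tests and binary search, which replace point location and the labelled trees.
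\item Enumeration is a depth-first traversal that applies the rules backwards.
\item For Theorem~\ref{thm:vc}, we shrink the domains of the formula saying that two tuples differ over $A$. This gives $\Oh(|A|)$ vertices such that every member of $S^\phi(A)$ can be defined using one of them as a parameter. Each parameter therefore costs a factor $\Oh(|A|)$.
\end{itemize}

\paragraph*{Related work.}
Several ingredients are borrowed. Signatures are a variant of the local types of~\cite{types}, which go back to the morphism trees of~\cite{tww1}; see also~\cite{tww6}. Lemma~\ref{lem:sig} is the usual locality argument for them. From~\cite{types} we also take the plan of processing a query at the times when its entries become close, and the idea of setting aside the vertices near a contraction of two parts meeting $A$. Shrinking the ranges of quantified variables is a known device in model checking on sparse classes~\cite{gst,sau}. Our enumeration is a reverse search in the sense of Avis and Fukuda~\cite{af}, with the alternating output rule used by Nakano and Uno~\cite{nu}. The proximity oracle combines union by size with arrays of ancestors similar to the ladders of~\cite{bfc}.

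For the edge relation, Theorem~\ref{thm:vc} was first shown in~\cite{kernels,distal}. Recently, Dreier, M\"ahlmann, and Toru\'nczyk~\cite{dmt} obtained model checking in time $\Oh(n^{3+\varepsilon})$, and polynomial bounds on the number of types, for all monadically dependent classes. These results are more general, but they do not give linear preprocessing or the exponent $|\tup y|$.

\paragraph*{Organization.}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:domains} shows how to shrink domains and obtain the rules. Theorems~\ref{thm:qa}, \ref{thm:enum}, and~\ref{thm:vc} are proved in Sections~\ref{sec:qa}, \ref{sec:enum}, and~\ref{sec:vc}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $G$ is a finite simple graph with vertex set $V$, and $n=|V|\ge 2$. From now on, constants hidden in $\Oh(\cdot)$ may depend on $d$ and $\phi$.

\paragraph*{Tuples.}
A \emph{tuple} is a map from a finite, possibly empty, set of variables to $V$. Its values are its \emph{entries}, and it is \emph{over} $X$ if all its entries lie in $X$. The set of tuples over $X$ with variable set $\tup x$ is $X^{\tup x}$. We write $\tup a_I$ for the restriction of $\tup a$ to a set $I$ of variables, and $\tup a\tup c$ for the union of two tuples with disjoint variable sets.

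\paragraph*{Partitions.}
Let $\Pp$ be a partition of $V$. Two distinct parts are \emph{complete} if all edges between them are present, \emph{anti-complete} if none is, and \emph{impure} otherwise. The impure pairs form the \emph{impurity graph} on $\Pp$, whose maximum degree is the \emph{width} of $\Pp$.

For vertices $u,v$, let $\dist(u,v)$ be the distance between their parts in the impurity graph, possibly infinite. It satisfies the triangle inequality. The distance between two sets or tuples is the least distance between their elements, and is infinite if one of them is empty. If $\Pp$ has width at most $d$, the vertices within distance $h$ of a given part form $\Oh_{d,h}(1)$ parts.

\paragraph*{Contraction sequences.}
A \emph{contraction sequence of width $d$} consists of partitions $\Pp_1,\dots,\Pp_n$ of width at most $d$. The partition $\Pp_1$ consists of singletons, and $\Pp_t$ arises from $\Pp_{t-1}$ by merging two parts into a part $B_t$. In particular $B_n=V$. The \emph{twin-width} of $G$ is the least $d$ for which such a sequence exists. We call the indices \emph{times} and write $\dist_t$ for the distance in $\Pp_t$. We need two facts.
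\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D1} $\dist_t(u,v)\le\dist_{t-1}(u,v)$.
\item\label{D2} If $\dist_t(u,v)\le h<\dist_{t-1}(u,v)$, then $\dist_t(u,B_t)\le h$ and $\dist_t(v,B_t)\le h$.
\end{enumerate}
The first holds because impure parts of $\Pp_{t-1}$ lie in equal or impure parts of $\Pp_t$. The second holds because a path in the impurity graph of $\Pp_t$ that avoids $B_t$ already exists at time $t-1$.

\paragraph*{The input.}
We use the word RAM, with identifiers of parts serving as array indices. The graph is represented as in~\cite{types}. For each $t\ge2$ we are given the identifiers of the two merged parts, of $B_t$, and of the parts impure to $B_t$. We are also told whether each merged part is complete, anti-complete, or impure to the other one, and to each part impure to $B_t$. A sweep through the sequence can thus maintain the impurity graph in time $\Oh(1)$ per step.

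\section{Shrinking domains}\label{sec:domains}

Fix a formula in prenex form,
\[
\phi(x_1,\dots,x_k)=Q_{k+1}x_{k+1}\dots Q_qx_q\ \psi(x_1,\dots,x_q),
\]
where $\psi$ is quantifier-free, and put $\tup x=\{x_1,\dots,x_k\}$. We assume $k\ge1$, as a sentence can be given a dummy free variable. Given \emph{domains} $D=(D_1,\dots,D_q)$, which are subsets of $V$, define
\[
\phi_i^D(x_1,\dots,x_i)\coloneqq Q_{i+1}x_{i+1}{\in}D_{i+1}\ \dots\ Q_qx_q{\in}D_q\ \ \psi\qquad(k\le i\le q),
\]
and let $\phi^D\coloneqq\phi^D_k$. All formulas are evaluated in $G$.

A tuple has \emph{level $i$} if its variables are among $x_1,\dots,x_i$. When $\tup a$ is regarded as a tuple of level $i-1$, we write $\tup av$ for its extension by $x_i\mapsto v$. A tuple $\tup a$ \emph{respects} $D$ if $\tup a(x_j)\in D_j$ for each of its variables $x_j$.

\subsection{A single partition}

Fix domains $D$ and a partition $\Pp$ of width at most $d$.

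\begin{definition}
For $k\le i\le q$, the \emph{signature} $\sigma_i(\tup a)$ of a tuple of level $i$ is defined as follows. The signature $\sigma_q(\tup a)$ records the variables of $\tup a$ and the part containing each entry. For any two entries at distance at most $1$, it also records whether they are equal and whether they are adjacent. For $k<i\le q$,
\[
\sigma_{i-1}(\tup a)\coloneqq\Bigl(\sigma_i(\tup a),\ \bigl\{\sigma_i(\tup av) : v\in D_i,\ \dist(v,\tup a)\le2^{q-i}\bigr\}\Bigr).
\]
\end{definition}

Every signature of $\tup a$ determines the variables of $\tup a$ and the parts of its entries.

\begin{lemma}\label{lem:sig}
Let $k\le i\le q$.
\begin{enumerate}[label=(\alph*)]
\item Once the variables of $\tup a$ and the parts of its entries are fixed, $\sigma_i(\tup a)$ takes $\Oh_{d,q}(1)$ values, however large the domains are.
\item Suppose that $\sigma_i(\tup a)=\sigma_i(\tup a')$, that $\tup c$ assigns the remaining variables among $x_1,\dots,x_i$, and that $\dist(\tup a,\tup c)>2^{q-i}$. Then $\phi_i^D(\tup a\tup c)\Leftrightarrow\phi_i^D(\tup a'\tup c)$.
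\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $i$. For $i=q$, (a) is clear. For (b), note that two vertices at distance greater than $1$ are distinct, and their parts determine whether they are adjacent. Any other pair of entries of $\tup a\tup c$ lies within $\tup c$, which is unchanged, or within $\tup a$, where the signature describes it. So $\tup a\tup c$ and $\tup a'\tup c$ satisfy the same atomic formulas.

We now pass from $i$ to $i-1$. In the definition of $\sigma_{i-1}(\tup a)$, the vertex $v$ lies in one of $\Oh(1)$ parts determined by the parts of $\tup a$. Hence the second coordinate is a subset of a fixed set of size $\Oh(1)$, and (a) follows.

For (b), let $\sigma_{i-1}(\tup a)=\sigma_{i-1}(\tup a')$ and $\dist(\tup a,\tup c)>2h$, where $h=2^{q-i}$. By symmetry, it suffices to find for each $v\in D_i$ some $v'\in D_i$ with $\phi_i^D(\tup a\tup cv)\Leftrightarrow\phi_i^D(\tup a'\tup cv')$. If $\dist(v,\tup a)>h$, take $v'=v$ and apply induction to $\tup a$, $\tup a'$, and $\tup cv$. Otherwise, some $v'\in D_i$ has $\sigma_i(\tup av)=\sigma_i(\tup a'v')$. The triangle inequality gives $\dist(\tup av,\tup c)>h$, so induction applies to $\tup av$, $\tup a'v'$, and $\tup c$.
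\end{proof}

Put $r\coloneqq2^q$, and call two vertices \emph{close} if their distance is at most $r$. Join two variables of a tuple when their values are close. The restrictions of the tuple to the connected components of this graph are its \emph{components}. The tuple is \emph{connected} if it has exactly one component. The \emph{window} of a part $B$ is the set of vertices within distance $qr$ of $B$. Since our tuples have at most $q$ entries:
\begin{enumerate}[label=(W),leftmargin=*]
\item\label{W} A connected tuple with an entry within distance $r$ of $B$ is over the window of $B$.
\end{enumerate}

We say that the domains are \emph{explicit} if each has $\Oh(1)$ vertices in each part, and we store these vertices part by part, the impurity graph, and the adjacency in $G$ of every two vertices of $\bigcup_jD_j$ at distance at most $1$. In that case the signature of a tuple respecting $D$ can be computed in time $\Oh(1)$ by unfolding the definition.

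The next lemma bounds the number of vertices that a quantifier needs. The bound depends only on the domains of the \emph{earlier} variables, so the domains can be shrunk one after another.

\begin{lemma}\label{lem:prune}
There is a function $f$, depending only on $d$ and $q$ and satisfying $f(m)\ge m$, with the following property. Let $k<i\le q$ and $B\in\Pp$. Suppose that each of $D_1,\dots,D_{i-1}$ has at most $m$ vertices in each part in the window of $B$. Then one can delete vertices of $B$ from $D_i$ so that $|D_i\cap B|\le f(m)$, without changing the value of $\phi^D$ on $D_1\times\dots\times D_k$. If the domains are explicit, this takes time $\Oh(1)$.
\end{lemma}

\begin{proof}
Consider all tuples $\tup a$ of level $i-1$ that respect $D$ and are over the window of $B$, including the empty tuple. For each such $\tup a$, and each value taken by $\sigma_i(\tup av)$ for $v\in D_i\cap B$, mark one vertex $v$ giving that value. By Lemma~\ref{lem:sig}(a), the number of marked vertices is bounded in terms of $d$, $q$, and $m$. Delete the unmarked vertices of $B$ from $D_i$. For explicit domains this takes constant time.

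Let $\tup w\in D_1\times\dots\times D_{i-1}$, and let $v$ be a deleted vertex. Let $\tup av$ be the component of $\tup wv$ containing the variable $x_i$. By~\ref{W}, the tuple $\tup a$ was considered above, so some marked $v'$ has $\sigma_i(\tup av')=\sigma_i(\tup av)$. The rest of $\tup w$ is at distance greater than $r$ from $\tup av$. Lemma~\ref{lem:sig}(b) therefore gives $\phi_i^D(\tup wv)\Leftrightarrow\phi_i^D(\tup wv')$. As $\phi^D_i$ does not involve $D_i$, the deletion does not change $\phi_{i-1}^D(\tup w)$. This holds for all $\tup w$, so $\phi^D$ is unchanged on $D_1\times\dots\times D_k$.
\end{proof}

\subsection{Rewriting rules}

Now fix a contraction sequence of width $d$. The terms \emph{$t$-close}, \emph{$t$-connected}, and \emph{$t$-component} refer to $\Pp_t$, and $N_t$ is the window of $B_t$ in $\Pp_t$. Until the end of Section~\ref{sec:enum}, all tuples have level $k$.

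\begin{proposition}\label{prop:rules}
There are sets $V=K_1\supseteq\dots\supseteq K_n$ and, for each time $t\ge2$, a list of $\Oh(1)$ \emph{rules} $\tup a\to\tup a'$, such that the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item\label{R1} $K_t$ has $\Oh(1)$ vertices in each part of $\Pp_t$, and $K_{t-1}\setminus K_t\subseteq B_t$.
\item\label{R2} The left sides of the rules of time $t$ are the $t$-connected tuples that are over $K_{t-1}$ but not over $K_t$, each occurring once. The right side $\tup a'$ is over $K_t$ and has the same variables as $\tup a$. Corresponding entries of $\tup a$ and $\tup a'$ lie in the same part of $\Pp_t$.
\item\label{R3} If $\tup a\to\tup a'$ is a rule of time $t$ and $\tup a$ is a $t$-component of $\tup a\tup c\in K_{t-1}^{\tup x}$, then $\phi(\tup a\tup c)\Leftrightarrow\phi(\tup a'\tup c)$.
\end{enumerate}
In time $\Oh(n)$ one can compute the rules, the time at which each vertex leaves the sets $K_t$, the values of $\phi$ on $K_n^{\tup x}$, and each set $L_t\coloneqq K_{t-1}\cap N_t$ together with its $t$-close pairs. Moreover, $|L_t|=\Oh(1)$.
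\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sig}(a), the number of signatures $\sigma_k$ of tuples over one window is at most a constant $c\ge1$ that does not depend on the domains. Put $c_1=\dots=c_k\coloneqq kc$, and $c_i\coloneqq f(c_{i-1})$ for $i>k$. We sweep through the sequence and maintain explicit domains such that, after time $t$:
\begin{itemize}
\item each $D_i$ has at most $c_i$ vertices in each part of $\Pp_t$;
\item $D_1=\dots=D_k=K_t$, and $\phi^D$ agrees with $\phi$ on $K_t^{\tup x}$.
\end{itemize}
At time $1$ all domains equal $V$. At time $t\ge2$ we take three steps.

\emph{Merge.} Update the impurity graph and unite the vertex lists of the two merged parts. The size bounds can now fail only in $B_t$, by a factor of at most $2$. If the distance between two vertices has just dropped to at most $1$, their parts in $\Pp_{t-1}$ were complete or anti-complete, and the input says which. So the domains remain explicit. Record $L_t$ and its $t$-close pairs.

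\emph{Shrink the free domains.} List the $t$-connected tuples over $K_{t-1}$ that have an entry in $B_t$. By~\ref{W} they are over $L_t$, so there are $\Oh(1)$ of them. Among them, choose one representative for each signature $\sigma_k$, taken in $\Pp_t$. Obtain $K_t$ from $K_{t-1}$ by deleting the vertices of $B_t$ that occur in no representative, and make it the domain of $x_1,\dots,x_k$. Then $|K_t\cap B_t|\le kc$, and all representatives are over $K_t$. For each listed tuple $\tup a$ that is not over $K_t$, create the rule $\tup a\to\tup a'$, where $\tup a'$ is its representative. This gives~\ref{R1} and~\ref{R2}. Since $\phi^D$ agrees with $\phi$ on $K_{t-1}^{\tup x}$, Lemma~\ref{lem:sig}(b) gives~\ref{R3}.

\emph{Shrink the other domains.} Apply Lemma~\ref{lem:prune} to $B_t$ for $i=k+1,\dots,q$ in this order, with $m=c_{i-1}$. This restores the invariant.

Each step takes time $\Oh(1)$. At time $n$ there is only one part, so all domains have size $\Oh(1)$ and all adjacencies among their vertices are known. We evaluate $\phi^D$ on $K_n^{\tup x}$ by brute force.
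\end{proof}

For a tuple $\tup a$ over $K_{t-1}$, let $\rho_t(\tup a)$ be obtained by applying the rules of time $t$ to the $t$-components of $\tup a$ that are not over $K_t$. Such a component has an entry in $B_t$, so there is at most one, and by~\ref{W} it is over $L_t$. We can therefore find it, and compute $\rho_t(\tup a)$, in time $\Oh(1)$. We can also compute in time $\Oh(1)$ the \emph{expiry time} $e(\tup a)$ of any tuple. This is the least $t$ such that $\tup a$ is not over $K_t$, or $\infty$ if $\tup a$ is over $K_n$.

The \emph{forest of rules} $F$ has as its nodes the left sides of all rules and the nonempty tuples over $K_n$. The latter are the roots, and the parent of a left side is the corresponding right side. To see that this is well defined, let $\tup a$ be $t$-connected and over $K_t$. Either $\tup a$ is a root, or by~\ref{D1} and~\ref{R2} it is the left side of exactly one rule, whose time is $e(\tup a)>t$. In particular, right sides are nodes, and expiry times increase towards the roots.

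A tuple $\tup a$ can be looked up in $F$ in time $\Oh(1)$, by scanning the rules of time $e(\tup a)$ or the roots. Hence $F$ can be built in time $\Oh(n)$.

\section{Query answering}\label{sec:qa}

We answer a query by rewriting it into a tuple over $K_n$. Its components are rewritten independently until they become close, so we first show how to find out when that happens.

\subsection{Proximity oracle}

Let $\tau(u,v)$ be the first time at which the vertices $u$ and $v$ are close. Note that $\tau(u,v)=1$ exactly when $u=v$.

\begin{lemma}\label{lem:prox}
After $\Oh(n)$ preprocessing, $\tau(u,v)$ can be computed in time $\Oh(\log\log n)$. After $\Oh_\varepsilon(n^{1+\varepsilon})$ preprocessing, it can be computed in time $\Oh(1/\varepsilon)$.
\end{lemma}

\begin{proof}
Number the vertices in the left-to-right order of the leaves of the binary tree of contractions, so that every part is an interval. For each $t\ge2$, store $Z_t\coloneqq\{v:\dist_t(v,B_t)\le r\}$ as a union of $\Oh(1)$ intervals. Put $Z_{n+1}\coloneqq V$.

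\emph{Leaders.} Every vertex leads its own singleton. At time $t$, the leader $z$ of the smaller merged part retires (ties are broken arbitrarily), and we put $t_z\coloneqq t$. The leader of the other part becomes the leader of $B_t$ and the parent of $z$. The final leader $z$ is the root and has $t_z\coloneqq n+1$. The ancestors of $u$, starting with $u$ itself, are thus the successive leaders of the parts containing $u$.

The \emph{rank} of $z$ is $\lfloor\log_2|P_z|\rfloor$, where $P_z$ is the largest part led by $z$. Ranks strictly increase towards the root. So the parts $P_z$ of rank $j$ are disjoint, and there are at most $n/2^j$ of them. A vertex of rank $j$ stores an array holding itself and its next $j+1$ ancestors, or fewer if the root is reached. Building these arrays takes time $\Oh(\sum_j(j+2)n/2^j)=\Oh(n)$.

\emph{Tables.} For each $t\ge2$, we tabulate $\tau(z,z')$ for the $\Oh(1)$ pairs of $t$-close vertices $z,z'\in Z_t$ that lead parts of $\Pp_{t-1}$. To do so, let each current leader keep, during a sweep, a list of the $\Oh(1)$ leaders close to it, with their values of $\tau$. By~\ref{D2}, the pairs that become close at time $t$ lie in $Z_t$. We add these pairs with value $t$, copy out the table, and remove the retiring leader from the lists. This takes time $\Oh(1)$ per step.

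\emph{Queries.} Let $u\ne v$ and $\tau=\tau(u,v)$. Let $u^*\neq v^*$ be the leaders of the parts containing $u$ and $v$ at time $\tau-1$. Then $\tau(u^*,v^*)=\tau$. Put $t=\min(t_{u^*},t_{v^*})$, so that $\tau\le t\le n$. Both $u^*$ and $v^*$ lead parts of $\Pp_{t-1}$, they are $t$-close, and one of them lies in $B_t$. Hence $\tau(u^*,v^*)$ is in the table of time $t$. By symmetry, it remains to find $u^*$.

The vertex $u^*$ is the first ancestor $z$ of $u$ with $t_z\ge\tau$. Every ancestor $z$ other than the root has $u\in B_{t_z}$, so for all ancestors
\[
t_z\ge\tau\iff v\in Z_{t_z}.
\]
This test takes time $\Oh(1)$. Start at $u$, and jump to the last vertex of the current array as long as that vertex fails the test. A jump from rank $j$ reaches rank at least $2j+1$, so there are $\Oh(\log\log n)$ jumps. Then find $u^*$ by binary search in the current array, which has length $\Oh(\log n)$.

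\emph{The tradeoff.} Fix $u$. The sets $Z_{t_z}$, for the $\Oh(\log n)$ ancestors $z$ of $u$, cut $V$ into $\Oh(\log n)$ intervals. The interval containing $v$ determines $u^*$. Store this map in a trie on $V$ of degree $\Oh(n^{\varepsilon/2})$ and depth $\Oh(1/\varepsilon)$, expanding a node only if its range meets more than one interval. Only $\Oh(\log n)$ nodes per level are expanded. So all $n$ tries can be built in time $\Oh_\varepsilon(n^{1+\varepsilon})$, and they return $u^*$ in time $\Oh(1/\varepsilon)$.
\end{proof}

\subsection{Following the rules}

For a tuple $\tup a$, put $\tup a^1\coloneqq\tup a$ and $\tup a^t\coloneqq\rho_t(\tup a^{t-1})$. These tuples have two properties.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} $\tup a^t$ is over $K_t$, and corresponding entries of $\tup a$ and $\tup a^t$ lie in the same part of $\Pp_t$.
\item\label{T2} If $\tup a_I$ is a $t$-component of $\tup a$, then $(\tup a^t)_I=(\tup a_I)^t$.
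\end{enumerate}
The first follows from~\ref{R2}. For the second, let $2\le s\le t$. By~\ref{T1} and~\ref{D1}, the variables of each $s$-component of $\tup a^{s-1}$ lie entirely inside or entirely outside $I$. As $\rho_s$ treats each $s$-component separately, \ref{T2} follows by induction on $s$.

We store preorder and postorder numbers for $F$, so that ancestry can be tested in time $\Oh(1)$. A node counts as its own ancestor.

\begin{lemma}\label{lem:jump}
Let $s<t$, and let $\tup b$ be an $s$-connected tuple over $N_t$. Given $\tup b^s$ and $t$, one can compute $\tup b^{t-1}$ in time $\Oh(1)$.
\end{lemma}

\begin{proof}
For $j\ge s$, the tuple $\tup b^j$ is $j$-connected and over $K_j$, so it is a node of $F$. The next tuple $\tup b^{j+1}$ is this node if it is over $K_{j+1}$, and its parent otherwise. By induction, $\tup b^{t-1}$ is the lowest ancestor of $\tup b^s$ that is over $K_{t-1}$. By~\ref{T1} it is also over $N_t$, and hence over $L_t$. We test the $\Oh(1)$ tuples over $L_t$ for being ancestors of $\tup b^s$ and return the lowest one.
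\end{proof}

\subsection{Data structure}

\begin{proof}[Proof of Theorem~\ref{thm:qa}]
We store the output of Proposition~\ref{prop:rules}, the forest $F$, and either oracle of Lemma~\ref{lem:prox}. Given $\tup w\in V^{\tup x}$, we first compute $\tau$ for all pairs of its entries. From these values we can find, in time $\Oh(1)$, the components of any restriction of $\tup w$ at any time, and the first time at which that restriction is connected.

The following procedure $\adv(\tup a,t)$ takes a time $t\ge2$ and a restriction $\tup a$ of $\tup w$ that is over $N_t$. It returns $\tup a^t$.
\begin{enumerate}
\item For each $(t-1)$-component $\tup b$ of $\tup a$, let $s<t$ be the first time at which $\tup b$ is connected. If $s=1$, then $\tup b^s=\tup b$. Otherwise two entries of $\tup b$ become close at time $s$. Then $\tup b$ is over $N_s$ by~\ref{D2} and~\ref{W}, and we obtain $\tup b^s$ by calling $\adv(\tup b,s)$. In both cases, compute $\tup b^{t-1}$ by Lemma~\ref{lem:jump}.
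\item By~\ref{T2}, the union of the tuples $\tup b^{t-1}$ is $\tup a^{t-1}$. Return $\rho_t(\tup a^{t-1})$.
\end{enumerate}
In a recursive call $\adv(\tup b,s)$, the tuple $\tup b$ is not $(s-1)$-connected, so the calls made from it involve fewer variables. Hence the whole recursion takes time $\Oh(1)$.

Since $N_n=V$, we may call $\adv(\tup w,n)$. It returns $\tup w^n\in K_n^{\tup x}$, on which the value of $\phi$ is stored. By~\ref{R3}, this is also the value of $\phi(\tup w)$.
\end{proof}

\section{Query enumeration}\label{sec:enum}

Define a forest $T$ on all of $V^{\tup x}$. Its roots are the tuples in $K_n^{\tup x}$, and the parent of any other tuple $\tup w$ is $\rho_{e(\tup w)}(\tup w)$. There are no cycles, because the parent has a later expiry time. By~\ref{R3}, $\phi$ is constant on each tree. So we have to list the nodes of the $\Oh(1)$ trees whose roots satisfy $\phi$. We do this without constructing $T$.

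For each node $\tup a'$ of $F$, let $\In(\tup a')$ be the list of rules with right side $\tup a'$, in order of nondecreasing time. One pass through the rules builds all these lists. For other tuples, $\In(\tup a')$ is empty.

\begin{lemma}\label{lem:navigate}
The children of each node of $T$ can be ordered so that the parent, the first child, and the next sibling of a given node can be found, or shown not to exist, in time $\Oh(1)$.
\end{lemma}

\begin{proof}
We already know how to compute the parent. Call a rule $\tup a\to\tup w_I$ of time $t$ \emph{reversible at $\tup w$} if $\tup w$ is over $K_t$ and $\tup w_I$ is a $t$-component of $\tup w$.

The children of $\tup w$ correspond bijectively to the rules reversible at $\tup w$. Indeed, by~\ref{R2}, the rule that turns a child into $\tup w$ is reversible at $\tup w$. Conversely, given a reversible rule, replace $\tup w_I$ by $\tup a$. The resulting tuple has expiry time $t$ and has $\tup a$ as a $t$-component. So it is a child of $\tup w$, and this is the rule applied to it.

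Reversibility can be tested in time $\Oh(1)$. First check that $t<e(\tup w)$. The tuple $\tup w_I$ is $t$-connected and has an entry in $B_t$. By~\ref{W}, the $t$-component of $\tup w$ containing it is over $L_t$, so it can be found from the stored $t$-close pairs.

For each $I$, the reversible rules form a prefix of $\In(\tup w_I)$. To see this, suppose that a rule of time $t$ in this list is reversible, and consider another one of time $s\le t$. Then $\tup w$ is over $K_t\subseteq K_s$. The tuple $\tup w_I$ is $s$-connected, being the right side of a rule of time $s$. By~\ref{D1}, no other entry of $\tup w$ is $s$-close to it. So the second rule is reversible too.

Order the children first by $I$, in a fixed order of the subsets of $\tup x$, and then by position in $\In(\tup w_I)$. To find the first child, test the heads of these at most $2^k$ lists. To find the next sibling of a node, compute its parent $\tup w$ and the rule applied. Then test the next rule in the same list, followed by the heads of the later lists.
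\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Traverse, depth first, each tree whose root satisfies $\phi$. The traversal is a sequence of events, each of which enters or leaves a node. By Lemma~\ref{lem:navigate}, each event takes time $\Oh(1)$. Output a node of even depth when it is entered, and a node of odd depth when it is left. Every node is then output exactly once.

Two consecutive events in a tree either are of different kinds and at the same depth, or are of the same kind and at depths differing by one. In both cases one of them produces an output. Hence the delay is $\Oh(1)$.
\end{proof}

\section{VC density}\label{sec:vc}

Fix a formula $\phi(\tup x,\tup y)$, a nonempty set $A\subseteq V$, and a contraction sequence of width $d$. Put $p=|\tup x|$ and $\ell=|\tup y|$. A tuple $\tup a\in V^{\tup x}$ \emph{separates} $\tup b,\tup b'\in V^{\tup y}$ if $\phi(\tup a,\tup b)$ and $\phi(\tup a,\tup b')$ have different values. Write $\tup b\equiv_X\tup b'$ if no tuple in $X^{\tup x}$ separates them. Then $|S^\phi(A)|$ is the number of classes of $\equiv_A$.

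\subsection{A hitting lemma}

\begin{lemma}\label{lem:hit}
If $\ell\ge1$, there is a set $W$ of $\Oh(|A|)$ vertices such that every class of $\equiv_A$ contains a tuple with an entry in $W$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:vc} from Lemma~\ref{lem:hit}]
We use induction on $\ell$, for all formulas and sets at once. For $\ell=0$ there is one class. For $\ell\ge1$, fix $y\in\tup y$ and $v\in W$, and consider the tuples $\tup b$ with $\tup b(y)=v$. Let $\phi'$ be $\phi$ with $y$ moved from $\tup y$ to $\tup x$. The $\equiv_A$-class of $\tup b$ is determined by the class of its other $\ell-1$ entries with respect to $\phi'$ and $A\cup\{v\}$. By induction, these tuples meet $\Oh((|A|+1)^{\ell-1})$ classes. Summing over the $\Oh(|A|)$ choices of $(y,v)$ covers every class and gives $\Oh(|A|^\ell)$.
\end{proof}

\subsection{Shrinking the set $A$}

Assume $\ell\ge1$, write $\tup x=\{x_1,\dots,x_p\}$, and consider the formula
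\[
\delta(\tup y,\tup y')\coloneqq\exists x_1\dots\exists x_p\ \chi(\tup x,\tup y,\tup y'),
\]
where $\chi$ is a prenex form of $\neg(\phi(\tup x,\tup y)\leftrightarrow\phi(\tup x,\tup y'))$. Let $Y_t$ be the window of $B_t$ in $\Pp_t$, as defined in Section~\ref{sec:domains} for the formula $\delta$. It is a ball of constant radius $h$ around $B_t$.

Call a time $t\ge2$ \emph{critical} if both parts merged at time $t$ meet $A$, or if $t=n$. There are at most $|A|$ critical times, since each merge of the first kind lowers the number of parts meeting $A$. For $2\le t\le n+1$, put
\[
U_t\coloneqq V\setminus\bigcup\{Y_s : s<t,\ s\text{ critical}\}.
\]

\begin{lemma}\label{lem:shrinkA}
For each critical time $t$ there is a set $A_t\subseteq A$, with $\Oh(1)$ vertices in each part of $\Pp_t$, such that $\equiv_{A_t}$ and $\equiv_A$ coincide on $U_t^{\tup y}$.
\end{lemma}

\begin{proof}
Let $f$ be the function of Lemma~\ref{lem:prune} for $\delta$. Put $m_0\coloneqq1$ and $m_j\coloneqq f(m_{j-1})$. We maintain domains $X_1,\dots,X_p\subseteq A$ for $x_1,\dots,x_p$ such that, after time $t$:
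\begin{itemize}
\item each $X_j$ has at most $m_j$ vertices in each part of $\Pp_t$;
\item any $\tup b,\tup b'\in U_{t+1}^{\tup y}$ with $\tup b\not\equiv_A\tup b'$ are separated by a tuple in $X_1\times\dots\times X_p$.
\end{itemize}
At time $1$ we take $X_j=A$. At a non-critical time, one of the merged parts misses $A$, so the invariant persists with no change.

At a critical time $t$, first put $A_t\coloneqq X_1\cup\dots\cup X_p$. By the invariant for time $t-1$, this set is as required. Now give the free variables of $\delta$ the domain $U_{t+1}$, and the variables quantified in $\chi$ the domain $V$. With these domains, $\delta^D(\tup b,\tup b')$ says that a tuple in $X_1\times\dots\times X_p$ separates $\tup b$ and $\tup b'$. The set $U_{t+1}$ has no vertex in the window $Y_t$. We may therefore apply Lemma~\ref{lem:prune} to $B_t$ and to $X_1,\dots,X_p$ in turn, using $m=m_{j-1}$ for $X_j$. This restores the invariant.
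\end{proof}

\subsection{Proof of the hitting lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Put $\phi$ in prenex form, with $k=p+\ell$ free variables, and let $r$ be its closeness radius from Section~\ref{sec:domains}. Put $g\coloneqq(p+1)r$.

Fix a critical time $t$. Let $\sigma$ be the signature $\sigma_k$ for $\phi$, taken in $\Pp_t$ with all domains equal to $V$. Let $M_t$ be the set of vertices $v$ with $\dist_t(v,B_t)\le h+\ell g$. Consider a nonempty tuple $\tup u$ over $U_t\cap M_t$ whose variables lie in $\tup y$. Its \emph{profile} is the map $\tup a\mapsto\sigma(\tup a\tup u)$, where $\tup a$ ranges over the tuples over $A_t\cap M_t$ whose variables lie in $\tup x$, including the empty tuple. The profile determines the variables of $\tup u$.

The set $M_t$ consists of $\Oh(1)$ parts. So there are $\Oh(1)$ such tuples $\tup a$, and by Lemma~\ref{lem:sig}(a) there are $\Oh(1)$ profiles. Choose one representative $\tup u$ for each profile. Let $W$ consist of the entries of these representatives, for all critical times. Then $|W|=\Oh(|A|)$.

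Let $\tup b\in V^{\tup y}$, and let $t$ be the first critical time such that $\tup b$ has an entry in $Y_t$. It exists because $Y_n=V$, and by its choice $\tup b$ is over $U_t$. Call $\dist_t(v,B_t)$ the \emph{height} of a vertex $v$. At most $\ell-1$ entries of $\tup b$ have height greater than $h$. So for some $0\le j<\ell$, no entry has its height in the interval
\[
J\coloneqq\bigl(h+jg,\ h+(j+1)g\bigr].
\]
Write $\tup b=\tup u\tup c$, where $\tup u$ has the entries of height below $J$ and $\tup c$ those above. The tuple $\tup u$ is nonempty and over $U_t\cap M_t$. Let $\tup u'$ be the representative of its profile, and put $\tup b'\coloneqq\tup u'\tup c$. This tuple is over $U_t$ and has an entry in $W$. By Lemma~\ref{lem:shrinkA}, it remains to show that $\tup b\equiv_{A_t}\tup b'$.

Let $\tup a\in A_t^{\tup x}$. Cut $J$ into $p+1$ intervals of the form $(z,z+r]$. One of them contains the height of no entry of $\tup a$. Write $\tup a=\tup a_-\tup a_+$, with the entries below and above that interval, respectively. The tuple $\tup a_-$ is over $A_t\cap M_t$, so equality of profiles gives $\sigma(\tup a_-\tup u)=\sigma(\tup a_-\tup u')$. The triangle inequality gives $\dist_t(\tup a_-\tup u,\ \tup a_+\tup c)>r$. By Lemma~\ref{lem:sig}(b), $\phi(\tup a,\tup b)\Leftrightarrow\phi(\tup a,\tup b')$, as required.
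\end{proof}

\begin{thebibliography}{99}

\bibitem{af} D.~Avis and K.~Fukuda. Reverse search for enumeration. \emph{Discrete Applied Mathematics}, 65:21--46, 1996.

\bibitem{bfc} M.~A. Bender and M.~Farach-Colton. The level ancestor problem simplified. \emph{Theoretical Computer Science}, 321:5--12, 2004.

\bibitem{tww6} \'E.~Bonnet, E.~J. Kim, A.~Reinald, and S.~Thomass\'e. Twin-width VI: the lens of contraction sequences. In \emph{SODA 2022}. arXiv:2111.00282.

\bibitem{kernels} \'E.~Bonnet, E.~J. Kim, A.~Reinald, S.~Thomass\'e, and R.~Watrigant. Twin-width and polynomial kernels. In \emph{IPEC 2021}.

\bibitem{tww1} \'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{Journal of the ACM}, 69(1), 2022. arXiv:2004.14789.

\bibitem{chan} T.~M. Chan. Persistent predecessor search and orthogonal point location on the word RAM. In \emph{SODA 2011}.

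\bibitem{dmt} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

\bibitem{types} J.~Gajarsk\'y, M.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk. Twin-width and types. In \emph{ICALP 2022}, LIPIcs 229, pages 123:1--123:21. Full version: arXiv:2206.08248.

\bibitem{gst} P.~A. Golovach, G.~Stamoulis, and D.~M. Thilikos. Model-checking for first-order logic with disjoint paths predicates in proper minor-closed graph classes. In \emph{SODA 2023}.

\bibitem{nu} S.~Nakano and T.~Uno. Constant time generation of trees with specified diameter. In \emph{WG 2004}.

\bibitem{psstv} M.~Pilipczuk, N.~Schirrmacher, S.~Siebertz, S.~Toru\'nczyk, and A.~Vigny. Algorithms and data structures for first-order logic with connectivity under vertex failures. In \emph{ICALP 2022}.

\bibitem{distal} W.~Przybyszewski. Distal combinatorial tools for graphs of bounded twin-width. arXiv:2202.04006, 2022.

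\bibitem{sau} I.~Sau, N.~Schirrmacher, S.~Siebertz, G.~Stamoulis, D.~M. Thilikos, and A.~Vigny. Model checking for low monodimensionality fragments of CMSO on topological-minor-free graph classes. arXiv:2605.00192, 2026.

\end{thebibliography}

\end{document}
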